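\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\dg}[1]{\langle #1\rangle}

\title{An Elementary Approach to Quadratic Forms with Two Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which pairs $\{m,n\}$, with $m<n$, are the full set of positive integers missed by a classically integral positive definite quadratic form? Barowsky, Damron, Mejia, Saia, Schock and Thompson showed, using modular forms and a large computation, that there are exactly $73$. We prove part of their theorem by hand from classical facts about ternary forms. We show that all $73$ pairs occur and that the list is complete for $m\notin\{1,2,5\}$. For those $m$ we also recover the least number of variables, and the $15$ Theorem follows along the way. We do not reprove completeness for $m=1,2,5$.
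\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Call a positive integer an \textbf{exception} of a quadratic form if the form does not represent it. Which finite sets are the exceptions of some classically integral positive definite form?

For the empty set, Ramanujan \cite{Ra} treated diagonal quaternary forms. The general answer is the $15$ Theorem of Conway and Schneeberger, which Bhargava \cite{Bh} proved by examining about two hundred quaternary lattices. Halmos \cite{Ha} and Pall \cite{Pa} studied diagonal forms with one exception, and Hanke \cite{Hanke} proved that the exceptions of $x^2+3y^2+5z^2+7w^2$ are $2$ and $22$.

Barowsky, Damron, Mejia, Saia, Schock and Thompson \cite{BDMSST} showed that the possible pairs of exceptions are exactly the $73$ in Table \ref{pairs}. They also found the least number of variables for each pair. Following Bhargava and Hanke \cite{BH}, they enumerate escalator lattices by computer, bound the cuspidal part of each theta series, and test the remaining integers by computer. We know of no other proof.

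\begin{table}[ht]
\caption{The $73$ pairs}\label{pairs}
\begin{tabular}{|c|l|}
\hline
$m$&$n$\\ \hline
1&2, 3, 4, 5, 6, 7, 9, 10, 11, 13, 14, 15, 17, 19, 21, 23, 25, 26, 30, 41, 55\\
2&3, 5, 6, 8, 10, 11, 14, 15, 18, 22, 30, 38, 50\\
3&6, 7, 11, 12, 19, 21, 27, 30, 35, 39\\
5&7, 10, 13, 14, 20, 21, 29, 30, 35, 37, 42, 125\\
6&15, 54\\
7&10, 15, 23, 28, 31, 39, 55\\
10&15, 26, 40, 58, 250\\
14&30, 56, 78\\ \hline
\end{tabular}
\end{table}

Since then, Chan and Oh \cite{CO} have shown that there are finitely many exceptional sets of each size. Kim and Oh \cite{KO} have classified the diagonal forms whose exceptions are $1,\dots,k$, and Howe \cite{Ho} has treated four quaternary forms whose only exception is $1$.

Our method lists no quaternary escalators in general. We fix a ternary sublattice $T$ and one further vector $v$, and we use the whole coset $v+T$ rather than a vector orthogonal to $T$. The values on this coset depend on a single integer, and the resulting bounds are small enough to finish by hand. We prove the following.

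\begin{theorem}\label{exist}
Every pair in Table \ref{pairs} is the set of exceptions of a classically integral positive definite form.
\end{theorem}

\begin{theorem}\label{complete}
Suppose such a form has least exception $m\notin\{1,2,5\}$. Then $m\in\{3,6,7,10,14,15\}$. If it has a second smallest exception $n$, then $\{m,n\}$ is in Table \ref{pairs}.
\end{theorem}

\begin{theorem}\label{rank}
Among the $27$ pairs with $m\notin\{1,2,5\}$, the least number of variables is five for $\{6,54\}$ and $\{10,250\}$, and four for the others.
\end{theorem}

The first assertion of Theorem \ref{complete} gives the $15$ Theorem, which we do not assume.

\begin{corollary}
A classically integral positive definite form that represents $1,2,3,5,6,7,10,14$ and $15$ is universal.
\end{corollary}

\begin{remark}
These results fall short of the full theorem of \cite{BDMSST}. We do not prove that the rows $m=1,2,5$ have no further entries, and we do not determine the number of variables in those rows. They lead to many irregular ternary forms, such as $2x^2+3y^2+4z^2$, whereas the other rows lead to only one. For these statements the computation in \cite{BDMSST} remains the only proof we know.
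\end{remark}

Several ingredients are borrowed. Escalation and the use of regular ternary subforms come from \cite{Ra,Ha,Bh}, and gluing along the dual lattice is standard \cite[Ch.~4]{CS}. The padding in Lemma \ref{pad} is the device used in \cite{BH} and \cite[\S3]{KO}. Lemma \ref{seven} follows the method of Pall \cite{Pa} and Kaplansky \cite{Ka}.

\section{Background}

A \textbf{form} is a positive definite lattice $L$ with integral inner product and norm $Q$. We write $Q(L)$ for its set of values, including $0$, and $E(L)$ for its set of exceptions. We write $\dg{a_1,\dots,a_r}$ for a diagonal form and $[a,b,c]$ for $ax^2+2bxy+cy^2$. A vector of norm $1$ always splits off as an orthogonal summand. Also,
\begin{equation}\label{square}
k^2n\in E(L)\ \Longrightarrow\ n\in E(L).
\end{equation}

\subsection{Escalation}
Put $G=\dg1\perp[2,1,4]$ and $H=\dg1\perp[2,1,5]$. The following lemma is the first step in \cite{Bh}.

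\begin{lemma}\label{nine}
A form representing $1,2,3,5$ contains $G$, $H$, some $\dg{1,1,c}$ with $1\le c\le3$, or some $\dg{1,2,c}$ with $2\le c\le5$.
\end{lemma}

\begin{proof}
Write the form as $\dg1\perp K$. If $K=\dg1\perp K'$, then $K'$ represents $1$, $2$ or $3$. Otherwise $K$ has a vector of norm $2$ and a vector of norm $4$ or $5$. They span $[2,0,c]$ or $[2,1,c]$ with $2\le c\le5$. The forms $[2,1,2]$ and $[2,1,3]$ cannot occur, since they represent neither $4$ nor $5$.
\end{proof}

\subsection{Ternary Forms}
Let $\F=\{4^a(8b+7):a,b\ge0\}$. We use the following classical results.

\begin{theorem}[{see \cite[pp.~111--113]{Di}}]\label{classical}
The exceptions of the forms below are exactly the positive integers of the shapes shown.
\[
\begin{array}{l|l@{\qquad\quad}l|l}
\dg{1,1,1},\ \dg{1,2,2}&\F&\dg{1,2,6}&4^a(8b+5)\\
\dg{1,1,2},\ \dg{1,2,4}&4^a(16b+14)&\dg{1,3,3}&9^a(3b+2)\\
\dg{2,3,6}&\F,\ \ 3b+1&\dg{1,6,6}&9^a(3b+2),\ \ 8b+3\\
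\dg{1,5,5}&\F,\ \ 5b\pm2&\dg{2,5,10}&25^a(5b\pm1),\ \ 8b+3
\end{array}
\]
\end{theorem}

Every positive integer not congruent to $0,4,7\pmod 8$ is a sum of three squares with no common factor \cite[Art.~291]{Ga}. Hence every positive $N\notin\F$ is a sum of three squares that are not all divisible by $3$.

For a form $T$ of determinant $d$, let $T^\#$ be the dual lattice. The \textbf{adjoint} $T^*$ is $T^\#$ with norm $dQ$. Thus $\dg{1,b,c}^*=\dg{b,c,bc}$ and $G^*=\dg7\perp[2,1,4]$.

Call $N\ge0$ \textbf{admissible} if it is not of the shape $49^a(7b+r)$ with $r\in\{3,5,6\}$. Call $N$ \textbf{good} if $N\not\equiv1\pmod3$ or $N\equiv0,3\pmod4$.

\begin{lemma}\label{seven}
Every value of $G^*$ is admissible, and every good admissible integer is a value of $G^*$.
\end{lemma}

\begin{proof}
The genus of $G$ consists of $G$ and $\dg{1,1,7}$ \cite{Ka}, so the genus of $G^*$ consists of $G^*$ and $\dg{1,7,7}$. The admissible integers are exactly those that $\dg{1,7,7}$ represents over every $\Z_p$. Each of them is represented by some form in the genus \cite[102:5]{OM}. So we may suppose that $N=x^2+7y^2+7z^2$.

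If $N\equiv0,3\pmod4$, then $x$ has the parity of $y$ or of $z$, say of $y$. Then $x^2+7y^2$ is the value of $[2,1,4]$ at $(2y,(x-y)/2)$.

If $N\not\equiv1\pmod3$, change signs so that $3\mid x+y+z$. Then $N=7a^2+2b^2+2bc+4c^2$, where $a=(x+y+z)/3$, $b=2a-x+y$ and $c=z-y$.
\end{proof}

\section{Gluing Methods}

Let $T\subseteq L$ be ternary of determinant $d$, and let $v\in L$ have norm $t$. Write $v=v_0+w$ with $v_0\in T^\#$ and $w\perp T$. For a positive integer $n$, put
\[
D=dQ(w),\qquad M=dQ(v_0)=dt-D,\qquad N_k=dn-k^2D.
\]
Then
\begin{equation}\label{basic}
M\in Q(T^*),\qquad 0\le D\le dt,\qquad N_k\equiv k^2M\pmod d.
\end{equation}
The coset $kv+T$ has a vector of norm $n$ exactly when $kv_0+T$ has a vector of norm $N_k/d$. In particular, $N_k$ must then be a value of $T^*$. The next two lemmas give converses.

\begin{lemma}\label{glue}
Let $d\in\{1,2,3,5,6,7,10\}$. If $N_k\in Q(T^*)$ for some $k$, then $L$ represents $n$. Moreover, $T$ and $D$ determine $T+\Z v$ up to isometry.
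\end{lemma}

\begin{proof}
The group $T^\#/T$ is cyclic of order $d$, and its pairing into $\mathbb Q/\Z$ is nondegenerate. So it has a generator $g$ with $dQ(g)$ prime to $d$. For these $d$, the congruence $i^2\equiv j^2\pmod d$ implies $i\equiv\pm j\pmod d$. Hence the norm modulo $\Z$ determines a class of $T^\#/T$ up to sign. This proves the second claim.

If $v'\in T^\#$ has norm $N_k/d$, then by \eqref{basic} we may change its sign so that $v'\in kv_0+T$. Now $v'+kw$ lies in $L$ and has norm $n$.
\end{proof}

\begin{lemma}\label{glue2}
The form $L$ represents $n$ in each of the following cases.
\begin{enumerate}
\item[(a)] $T=H$, and some $N_k$ is positive and not in $\F$.
\item[(b)] $T=\dg{1,2,2}$ or $\dg{1,2,4}$, with $n>t$, $n\equiv t\pmod 8$ and $N_1\notin\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Identify $H$ with $\{(x,y,z)\in\Z^3:3\mid x+y\}$. Then $H^\#$ consists of the vectors $\frac13(X,Y,Z)$ with $X\equiv Y$ and $Z\equiv0\pmod3$. The class of such a vector is given by $j=X+Y\bmod9$, and $2(X^2+Y^2+Z^2)\equiv j^2\pmod9$. Let $j_0$ be the class of $kv_0$, so that $2N_k\equiv j_0^2\pmod9$.

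If $3\nmid j_0$, write $N_k$ as a sum of three squares. Exactly one of them is divisible by $3$. After permuting and changing signs, we get a vector of $H^\#$ of norm $N_k/9$, and its class is $\pm j_0$.

If $3\mid j_0$, write $N_k/9=x^2+y^2+z^2$ with $x,y,z$ not all divisible by $3$. Permutations and sign changes then give $x+y$ any desired residue modulo $3$.

(b) We first note a parity principle. \emph{If $R\in Q(\dg{1,1,2})$ and $R\equiv a_0^2+b_0^2+2c_0^2\pmod8$, then $R=a^2+b^2+2c^2$ with $(a,b,c)\equiv(a_0,b_0,c_0)\pmod2$.} For odd $R$, the parity of $c$ is determined by $R\bmod4$, and we may swap $a$ and $b$. For even $R$, we have $R/2=(\frac{a+b}2)^2+(\frac{a-b}2)^2+c^2$. The number of odd terms is determined by $R/2\bmod4$, and we may permute the terms.

Put $r=N_1/d$. Then $r>0$ and $r-Q(v_0)\in8\Z$. We need a vector of norm $r$ in $v_0+T$.

For $T=\dg{1,2,2}$, the norm on $T^\#$ is $x^2+(Y^2+Z^2)/2$, and the class is $(Y,Z)\bmod2$. Apply the principle to $R=2r$.

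For $T=\dg{1,2,4}$, the norm on $T^\#$ is $x^2+Y^2/2+Z^2/4$, and the class is $(Y\bmod2,\,Z\bmod4)$. By Theorem \ref{classical} we can solve $4r=4x^2+2Y^2+Z^2$. Reduction modulo $4$ shows that $Y$ and $Z$ have the right parities. There are three cases.
\begin{itemize}
\item If $Z$ is odd, adjust its sign.
\item If $Z=2z$ and $Y$ is odd, then $2r\bmod8$ determines how many of $x,z$ are odd. Swap them if necessary.
\item If $Z=2z$ and $Y=2y$, apply the principle to $r=x^2+z^2+2y^2$.\qedhere
\end{itemize}
\end{proof}

\section{Higher Escalations}

\subsection{The Regular Ternaries}
In Table \ref{main}, the column $E(T)$ comes from Theorem \ref{classical} and the case $k=0$ of Lemmas \ref{glue} and \ref{glue2}(a). The two least elements of $E(T)$ are $t_1<t_2$. A dash marks an entry that we do not need.

\begin{table}[ht]
\caption{Exceptions that can survive one more vector}\label{main}
\begin{tabular}{|l|c|l|c|c|l|}
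\hline
$T$&$p$&$E(T)$&$t_1,t_2$&$X(t_1)$&$X(t_2)$\\ \hline
$\dg{1,1,1},\dg{1,2,2}$&2&$\F$&7, 15&$\emptyset$&$\{39\}$\\
$H$&2&$\F$&7, 15&$\{15\}$&$\{23,31,39,55\}$\\
$\dg{1,1,2},\dg{1,2,4}$&2&$4^a(16b+14)$&14, 30&$\emptyset$&$\{78\}$\\
$\dg{1,2,3}$&2&$4^a(16b+10)$&10, 26&$\emptyset$&$\{58\}$\\
$\dg{1,1,5}$&2&$4^a(8b+3)$&3, 11&--&$\{19,35\}$\\
$\dg{1,1,3}$&3&$9^a(9b+6)$&6, 15&$\emptyset$&$\emptyset$\\
$\dg{1,1,6}$&3&$9^a(9b+3)$&3, 12&--&$\{21,30,39\}$\\
$\dg{1,2,5}$&5&$25^a(25b\pm10)$&10, 15&$\{15\}$&$\{40\}$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{regular}
Let $T$, $p$, $t\in\{t_1,t_2\}$ and $X(t)$ be as in Table \ref{main}. Suppose that $L$ contains $T$ and represents $t$. Then every $n\in E(L)$ with $n>t$ and $p^2\nmid n$ lies in $X(t)$.
\end{proposition}

\begin{proof}
Choose $v\in L$ of norm $t$. Note that $n\in E(T)$ and $N_1>0$.

\smallskip
\emph{The rows with $p=2$.} Here $dt=4^st'$ and $dn=4^sn'$, with $t'\equiv n'\equiv7\pmod8$ and a common $s\in\{0,1,2\}$. No value of $T^*$ lies in $\F$. By \eqref{basic}, we have $N_k\not\equiv1\pmod3$ if $d=6$ or $9$, and $N_k\not\equiv\pm2\pmod5$ if $d=5$.

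Lemmas \ref{glue} and \ref{glue2} therefore give $N_1\in\F$. But $M\notin\F$ and $N_1\equiv M\pmod{8\cdot4^s}$. It follows that $N_1=4^sN'$ with $N'\in4\F$. Then $D/4^s=n'-N'\equiv3\pmod4$, so $N_2/4^s\equiv3\pmod8$ and $N_2\notin\F$.

If $N_2>0$, then $L$ represents $n$. For $d\ne4,8$ this follows from the same lemmas. For $d=4,8$, the norm $Q(w)=D/d$ is an integer, and hence so is $Q(v_0)$. The coordinates in Lemma \ref{glue2}(b) then show that $2v_0\in T$. So $2w\in L$, and $n-Q(2w)=N_2/d$ is a value of $T$.

Thus $N_2<0$, that is, $dn/4<D\le dt$. This gives
\begin{equation}\label{window}
n'<4t',\qquad n'-t'\le N'<\tfrac34n',
\end{equation}
where
\[
N'\in4\F=\{28,60,92,112,124,156,188,220,240,252,284,316,348,\dots\}.
\]
We compare \eqref{window} with the restrictions on $N_1$ modulo $3$ and $5$.
\begin{itemize}
\item If $d\in\{1,2,4,8\}$, then $t'\in\{7,15\}$. The only solution has $t'=15$ and $n'=39$.
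\item If $d=6$, then $(t,n)=(10,26)$ and $(26,42)$ force $N'=28\equiv1\pmod3$. The pairs $(26,74)$ and $(26,90)$ admit no $N'$. This leaves $(26,58)$.
\item If $d=5$, then $n=27$ forces $N'=92\equiv2\pmod5$, and $n=43$ admits no $N'$. This leaves $19$ and $35$.
\item If $d=9$, then $(t,n)=(7,23)$ admits no $N'$, and $(15,47)$ forces $N'=316\equiv1\pmod3$. The other $n<4t$ are listed in the table.
\end{itemize}

\smallskip
\emph{The form $\dg{1,1,3}$.} By Lemma \ref{glue}, $N_1=9^a(3b+2)$. Since $N_1\equiv M\pmod{27}$, we must have $a\ge2$. Then $N_1\ge162>3D$ and $D\equiv3n\equiv18\pmod{27}$. So $N_2=N_1-3D$ is positive and has $3$-adic valuation $3$. It is therefore a value of $T^*$, a contradiction.

\smallskip
\emph{The form $\dg{1,1,6}$.} We must exclude $n\ge48$. For such $n$, the number $N_2$ is even and nonnegative. It is a value of $T^*$ in each of these cases:
\begin{itemize}
\item $3\nmid D$, when $N_2\equiv M\equiv1\pmod3$;
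\item $3\,\|\,D$, when $3\,\|\,N_2$;
\item $D\equiv9\pmod{27}$, when $N_2\equiv9\pmod{27}$.
\end{itemize}
Since $72-D\in Q(T^*)$, the only other possibilities are $D=18$ and $72$. Then $N_1$ and $N_2$ are even multiples of $27$ whose difference is not divisible by $81$. One of them is a value of $T^*$.

\smallskip
\emph{The form $\dg{1,2,5}$.} Here $n=5u$ with $u\equiv\pm2\pmod5$. It suffices to show that $N_2<0$, which gives $n<4t$, and that $n\ne35$.

Suppose $25\nmid D$. Then $N_1$ and $N_2$ are either both $\pm2\pmod5$ or both exactly divisible by $5$. Since $N_2$ is even, it must be negative, and $N_1$ must be $3\pmod8$. Let $n=35$. If $t=15$, then $M=N_1-200\equiv3\pmod8$. If $t=10$, then $M=N_1-250\equiv1\pmod8$, while $N_2<0$ gives $M\le12$. In neither case is $M$ a value of $T^*$.

Suppose $D=25j$. By \eqref{basic}, we have $j\in\{2,4\}$ if $t=10$, and $j\in\{1,4,6\}$ if $t=15$. If $j=1$, use $2v$ in Lemma \ref{glue}; this replaces $j$ by $4$ and keeps $D\le10t$. Now $N_k=25(2u-k^2j)$ is even, and one of $2u-j$, $2u-4j$ is $\pm2\pmod5$. So again $N_2<0$. If $n=35$, this forces $j=4$ or $6$. Then $N_1=250$ or $200$, and both are values of $T^*$.
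\end{proof}

\subsection{The Irregular Ternary}
The exceptions of $G$ up to $10$ are $7$ and $10$.

\begin{proposition}\label{irregular}
Suppose that $L$ contains $G$ but none of $\dg{1,2,2}$, $\dg{1,2,3}$, $\dg{1,2,5}$. If $L$ represents $7$ or $10$, then it represents every $n>10$.
\end{proposition}

\begin{proof}
Take $T=G$ and $v$ of norm $7$ or $10$, so that $0<D\le70$. By Lemmas \ref{seven} and \ref{glue}, it suffices to find a good admissible $N_k$.

If $D=49$, then $G+\Z v\cong\dg{1,7}\perp[2,1,4]$. This form represents $1,\dots,10$, and the values of each summand are closed under multiplication by $7$. In this case we work in $G+\Z v$ and assume $7\nmid n$.

At most one nonnegative number among $N_0,N_1,N_2,N_3$ is inadmissible. Indeed, if $7\nmid D$, then $N_k\equiv k^2M$ is a nonzero square modulo $7$ for $k=1,2,3$. If $7\mid D$, then all four numbers are divisible by $7$, and at most one is divisible by $49$.

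\smallskip
\emph{Case 1: $n\not\equiv7,10\pmod{12}$.} Then $N_0$ is good. Since $N_2\equiv N_0\pmod4$ and $N_3\equiv N_0\pmod3$, one of $N_2,N_3$ is also good. We are done unless $N_0$ is inadmissible and $7n<9D\le630$. This leaves $n=21,35,42,84$, and $84$ follows from $21$.

For $n=21,35,42$, the number $N_1$ is admissible and $77\le N_1<294$. Twenty admissible integers in this range are not good. Nineteen of them equal $7x^2$ plus a value of $[2,1,4]$:
\[
\begin{array}{c|l@{\qquad}c|l}
x=0&106,\ 142,\ 154,\ 214,\ 226,\ 274&x=3&85,\ 109,\ 121,\ 217,\ 277,\ 289\\
x=1&133,\ 169,\ 205&x=4&130,\ 238\\
x=2&190&x=5&193
\end{array}
\]
The last is $253$. It arises only for $n=42$ and $D=41$, and then $N_2=130$ is a value of $G^*$.

\smallskip
\emph{Case 2: $n\equiv7,10\pmod{12}$.} The form $G$ represents $19,22,31,34,43,46$, so assume $n\ge55$. If $3\nmid D$, then $N_1$ and $N_2$ are positive and good. If $3\mid D$ and $D\equiv2\pmod4$, then $N_1$ and $N_3$ are good. Here $N_1$ is admissible unless $D=42$, in which case $N_3>0$.

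By \eqref{basic}, nine values of $D$ remain. By Lemma \ref{glue}, $G+\Z v$ is then
\[
f=x^2+2y^2+2yu+4u^2+2ruz+cz^2,\qquad D=7c-2r^2,
\]
with $c$ and $r$ as follows:
\[
\begin{array}{c|ccccccccc}
D&3&12&21&27&33&24&48&63&45\\ \hline
c&3&2&3&5&5&6&8&9&9\\
r&3&1&0&2&1&3&2&0&3
\end{array}
\]
Since $f$ contains $\dg{1,2,c}$, the first five are excluded by hypothesis. For $D=24$, the subform $\dg{1,2,6}$ represents $n$.

For $D=48$, we have $f=x^2+2(y+\frac u2)^2+2(2z+\frac u2)^2+3u^2$. Choose $u\in\{0,2\}$ with $n-3u^2\equiv2,3$ or $6\pmod8$. Then $n-3u^2=x^2+2Y^2+2Z^2$, and $Y+Z$ must be odd. Swap $Y$ and $Z$ if necessary so that $Z\equiv u/2\pmod2$.

For $D=63$, write $4n-63\equiv1\pmod{12}$ as a sum of three squares. Two are even and two are divisible by $3$, so one is divisible by $36$. Thus $4n=4x^2+36z^2+(4u+3)^2+63$. The right side is $4f$ at $y=3$.

For $D=45$ and $n\equiv7\pmod{12}$, the number $N_1$ is good and admissible. For $n\equiv10\pmod{12}$, write $f=x^2+2(y+\frac u2)^2+(3z+u)^2+\frac52u^2$. If $n-40\equiv14\pmod{16}$, then $n-10\equiv12\pmod{16}$. So for some $u\in\{2,4\}$, the number $R=n-\frac52u^2$ is a positive multiple of $3$ with $2R\notin\F$. Write $2R$ as a sum of three squares not all divisible by $3$. Then none is divisible by $3$, and we may arrange them as $(x+Z)^2+(x-Z)^2+(2Y)^2$. Hence $R=x^2+2Y^2+Z^2$, with $x$ and $Z$ not both divisible by $3$. A swap and a sign change give $Z\equiv u\pmod3$.
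\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{complete}]
By \eqref{square}, we have $m\ne4$. Also, a second smallest exception that is divisible by $p^2$ must equal $p^2m$.

Let $m\ge6$, and apply Lemma \ref{nine}. Suppose $G$ is the only one of the nine forms that $L$ contains. By Proposition \ref{irregular}, either $(m,n)=(7,10)$, or $E(L)$ is $\{7\}$ or $\{10\}$. Otherwise $L$ contains one of the other eight forms $T$, all of which appear in Table \ref{main}.

If $L$ does not represent $t_1$, then $m=t_1$. Proposition \ref{regular} gives
\begin{equation}\label{second}
n\in\{t_2,\ p^2t_1\}\cup X(t_2),
\end{equation}
and all these pairs are in Table \ref{pairs}.

If $L$ represents $t_1$, take $v$ of norm $t_1$. By Proposition \ref{regular} and \eqref{square}, we have $m=15$, every exception has the shape $15p^{2a}$, and $T$ is $H$ or $\dg{1,2,5}$. We show that $L$ represents $15p^2$, so that $E(L)=\{15\}$.
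\begin{itemize}
\item For $T=H$, applying \eqref{window} to the exception $15$ gives $N'=92$ and $D=43$. Since $9\cdot60-43=497\notin\F$, the form represents $60$.
\item For $T=\dg{1,2,5}$, we have $D\ne100$, since otherwise $15$ would be represented. If $D=50$, then $3750-D\in Q(T^*)$. If $25\nmid D$, then $3750-4D\in Q(T^*)$. So the form represents $375$.
\end{itemize}

Finally let $m=3$. Then $L=\dg{1,1}\perp K$, and $K$ represents none of $1,2,3$. Either $n=6$, or $K$ represents $4$, $5$ or $6$. If $K$ represents $5$ or $6$, then \eqref{second} holds with $T=\dg{1,1,5}$ or $\dg{1,1,6}$.

So suppose $K$ represents $4$ but neither $5$ nor $6$. Either $n=7$, or $K$ represents $7$ and hence contains $[4,b,7]$ with $b\in\{0,1,2\}$. The form $\dg{1,1,4}$ represents all positive integers congruent to $1$ or $2$ modulo $4$. Thus, apart from $n=7$ and $n=12$, we have $n\equiv3\pmod4$ and $n>7$. By the three squares theorem,
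\[
n=x^2+y^2+(2z+1)^2+6\qquad\text{and}\qquad4n=4x^2+4y^2+(4z+1)^2+27
\]
are both solvable. These exclude $b=2$ and $b=1$ respectively. For $b=0$, the integers $(n-7)/4$ and $(n-63)/4$ differ by $14$, so they are not both in $\F$. Hence $n<63$ and $(n-7)/4\in\F$, which gives $n=35$.
\end{proof}

For existence, no information about large integers is needed.

\begin{lemma}\label{pad}
If $m<n$ are the two least exceptions of some form $L$, then there is a form whose exceptions are exactly $m$ and $n$.
\end{lemma}

\begin{proof}
Put $q=n+1$ and take $L\perp\dg{q,q,q,q}\perp\dg{q,q+1,\dots,2q-1}$. Its values below $q$ are those of $L$. It represents every integer from $q$ onward by Lagrange's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Put
\begin{align*}
A&=2x^2+2xy+3y^2+2yz+4z^2,\qquad A_c=A+2yu+cu^2,\\
B&=2x^2+2xy+3y^2+4z^2+6u^2+2xz+2yu-2zu,\\
C&=2x^2+2xy+10y^2+4yz+15z^2,\\
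H_{r,c}&=x^2+2y^2+2yz+5z^2+2rzu+cu^2.
\end{align*}
In the lists below, an entry $n{:}\,L$ means that $m$ and $n$ are the two least exceptions of $L$. Each entry is checked by listing the values of $L$ up to $n$, as illustrated in Section \ref{example}. Lemma \ref{pad} then completes the proof.

\begin{itemize}\raggedright\itemsep4pt
\item $m=1$.\quad
$2{:}\,\dg3$;\quad $3{:}\,\dg2$;\quad $4{:}\,\dg{2,3}$;\quad $5{:}\,\dg4\perp[2,1,3]$;\quad $6{:}\,\dg{2,2,3}$;\quad $7{:}\,\dg2\perp[3,1,3]$;\quad $9{:}\,\dg{2,2,3,3}$;\quad $10{:}\,\dg{2,3,4}$;\quad $11{:}\,A$;\quad $13{:}\,\dg{2,3,3,4}$;\quad $14{:}\,A_4$;\quad $15{:}\,\dg{2,2,3,6}$;\quad $17{:}\,\dg{2,3,4,4}$;\quad $19{:}\,\dg{2,6}\perp[2,1,3]$;\quad $21{:}\,B$;\quad $23{:}\,\dg{2,3,4,6}$;\quad $25{:}\,\dg{4,5}\perp[2,1,3]$;\quad $26{:}\,\dg{2,7}\perp[3,1,4]$;\quad $30{:}\,A_{10}$;\quad $41{:}\,[2,1,3]\perp[4,1,5]$;\quad $55{:}\,\dg{3,4}\perp C$.

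\item $m=2$.\quad
$3{:}\,\dg1$;\quad $5{:}\,\dg{1,3}$;\quad $6{:}\,\dg{1,3,4}$;\quad $8{:}\,\dg1\perp[3,1,5]$;\quad $10{:}\,\dg{1,3,5}$;\quad $11{:}\,\dg1\perp[3,1,4]$;\quad $14{:}\,\dg{1,3}\perp[4,1,6]$;\quad $15{:}\,\dg{1,3,5,5}$;\quad $18{:}\,\dg{1,3,3,4}$;\quad $22{:}\,\dg{1,3,5,7}$;\quad $30{:}\,\dg{1,3,4,6}$;\quad $38{:}\,\dg{1,3}\perp[4,2,6]$;\quad $50{:}\,\dg{1,3,5,10}$.

\item $m=3$.\quad
$6{:}\,\dg{1,1}\perp[7,2,9]$;\quad $7{:}\,\dg{1,1,4,10}$;\quad $11{:}\,\dg{1,1,5,12}$;\quad $12{:}\,\dg{1,1,6,13}$;\quad $19{:}\,\dg{1,1,5,7}$;\quad $21{:}\,\dg{1,1}\perp[6,3,10]$;\quad $27{:}\,\dg{1,1}\perp[6,1,8]$;\quad $30{:}\,\dg{1,1}\perp[6,3,11]$;\quad $35{:}\,\dg{1,1}\perp[5,2,11]$;\quad $39{:}\,\dg{1,1,6,12}$.

\item $m=5$.\quad
$7{:}\,\dg{1,2}$;\quad $10{:}\,\dg1\perp[2,1,7]$;\quad $13{:}\,\dg{1,2,6}$;\quad $14{:}\,\dg{1,2,7}$;\quad $20{:}\,\dg1\perp[2,1,3]$;\quad $21{:}\,\dg{1,2,7,7}$;\quad $29{:}\,\dg{1,2,6,9}$;\quad $30{:}\,\dg{1,10}\perp[2,1,3]$;\quad $35{:}\,\dg{1,2,7,14}$;\quad $37{:}\,\dg1\perp[2,1,20]\perp[6,3,11]$;\quad $42{:}\,\dg{1,2,7,7,21}$;\quad $125{:}\,\dg{1,20}\perp[2,1,3]$.

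\item $m=6$.\quad
$15{:}\,\dg{1,1,3,16}$;\quad $54{:}\,\dg{1,1,3,12,55}$.

\item $m=7$.\quad
$10{:}\,G\perp\dg{13}$;\quad $15{:}\,\dg{1,1,1,17}$;\quad $23{:}\,H_{1,13}$;\quad $28{:}\,\dg{1,1,1,13}$;\quad $31{:}\,H_{2,11}$;\quad $39{:}\,\dg{1,1,1,11}$;\quad $55{:}\,H_{2,15}$.

\item $m=10$.\quad
$15{:}\,\dg{1,2,5,16}$;\quad $26{:}\,\dg{1,2,3,27}$;\quad $40{:}\,\dg{1,2,3,14}$;\quad $58{:}\,\dg{1,2,3,18}$;\quad $250{:}\,\dg{1,2,5,15,251}$.

\item $m=14$.\quad
$30{:}\,\dg{1,1,2,31}$;\quad $56{:}\,\dg{1,1,2,26}$;\quad $78{:}\,\dg{1,1,2,22}$.
\end{itemize}
Several of these forms already occur in \cite{BDMSST,Ha,Hanke,KO}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
A form in at most three variables has infinitely many exceptions (see \cite{DW}). We first show that the forms listed above for $m\notin\{1,2,5\}$ have no third exception.

Seven of them are $T\perp\dg c$ with $(m,n)=(t_1,t_2)$ as in Table \ref{main}. By \eqref{square}, a third smallest exception $e$ would be $p^2t_1$, $p^2t_2$, or an element of $E(T)$ above $t_2$ and not divisible by $p^2$. In each case Table \ref{main} shows that $e-c\in Q(T)$.

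Seventeen of them contain some $T$ from Table \ref{main} and represent $t_2$. By Proposition \ref{regular} and \eqref{square}, only $p^2m$, $p^2n$ and the elements of $X(t_2)$ need testing. For the fifteen quaternary forms, $D$ is the determinant. For each of these integers other than $n$, Lemma \ref{glue} or \ref{glue2}(a) applies with $k=1$ or $2$. For the two quinary forms, use $486=431+55$, $40=25+15$ and $6250=5999+251$.

Three forms remain.
\begin{itemize}
\item For $\dg{1,1,4,10}$ and $e>10$, one of $e$, $e-10$ is $1$ or $2$ modulo $4$. The form also represents $8$, $9$ and $10$.
\item For $G\perp\dg{13}$, the proof of Proposition \ref{irregular} applies with $D=91$. Case 1 again leaves $21,35,42$, and $G$ represents $8,22,29$.
\item For $\dg{1,1}\perp[7,2,9]$, we must solve $9e-59u^2=9x^2+9y^2+(9z+2u)^2$. If $e\ge105$, the left side is positive and outside $\F$ for some $u\in\{1,2,4\}$. It is congruent to $4u^2$ modulo $9$. So in any expression of it as three squares, two roots are divisible by $3$ and the third is $\pm2u\pmod9$. The integers $7\le e<105$ are checked directly.
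\end{itemize}

Now suppose that $L$ is quaternary and $E(L)=\{6,54\}$ or $\{10,250\}$. By the proof of Theorem \ref{complete}, $L$ contains $T=\dg{1,1,3}$ or $\dg{1,2,5}$ respectively. Take $v$ of norm $15$. In the first case, $45-D\in Q(T^*)$ and $162-D\notin Q(T^*)$, which force $D\in\{9,36\}$. In the second, $2500-4D\notin Q(T^*)$ forces $25\mid D$, so $D\in\{25,100,150\}$.

In both cases $v_0\in T\otimes\Z_p$. So $L\otimes\Z_p$ contains $T\perp\dg{D/d}$, which has the shape $g\perp pg'$ with $g$ and $g'$ binary forms anisotropic modulo $p$. This lattice contains every vector of $L\otimes\mathbb Q_p$ with norm in $\Z_p$. Hence a vector of $L$ whose norm is divisible by $p^2$ lies in $pL$. Then $486$, respectively $6250$, is a third exception, a contradiction.
\end{proof}

\section{Two Examples}\label{example}

\subsection{The Pair $\{1,55\}$}
We carry out the check for $\dg{3,4}\perp C$. The values of $C$ up to $55$ all have $|z|\le1$. They are
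\[
0,2,8,10,14,15,17,18,21,22,23,25,29,32,33,34,38,40,41,45,46,47,50,53.
\]
The nonnegative numbers $55-3x^2-4y^2$ are
\[
3,7,12,16,19,24,27,28,36,39,43,48,51,52,55.
\]
The lists are disjoint, so $55$ is an exception. Clearly $1$ is an exception too. Between them, the subform $\dg{2,3,4}$ misses only $10,13,17,23,26,40,42$. Each of these is a value of $C$ plus $0$, $3$ or $4$.

\subsection{Two Forms from Halmos' List}
The following correction to \cite{Ha} was found in \cite{BDMSST}.

\begin{corollary}
The exceptions of $\dg{1,1,2,22}$ and of $\dg{1,2,4,22}$ are exactly $14$ and $78$.
\end{corollary}

\begin{proof}
Both forms represent $30=8+22$. By Proposition \ref{regular} and \eqref{square}, every exception is $14\cdot4^a$ or $78\cdot4^a$. Both represent $56=34+22$ and $312=290+22$, so $a=0$. Finally, $14$, $78$ and $78-22=56$ are exceptions of the ternary part, and $4\cdot22>78$.
\end{proof}

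\end{document}
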